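# Space Gaps for Probabilistic Machines on Unary Inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much space a bounded-error probabilistic Turing machine needs to recognize a nonregular unary language. A machine works in space $s(n)$ if, with high probability, it answers correctly within $s(n)$ cells. We show that two-way machines working in space $o(\log\log n)$ recognize only regular unary languages. This bound is tight. It follows from a quantitative periodicity theorem for the absorption probabilities of one-counter Markov chains on an interval. For one-way machines, we show that the answer depends on the error bound $\varepsilon$. Space $O(\log\log n)$ suffices for every $\varepsilon>1/3$, and space $(\log n)^{\delta}$ suffices for all $\varepsilon,\delta>0$. For $\varepsilon<1/3$, no power of $\log\log n$ suffices.

## 1 Introduction

Gap theorems are among the oldest results on space complexity. Deterministic, nondeterministic and alternating Turing machines working in space $o(\log\log n)$ recognize only regular languages [20, 12, 13]. The bound is tight already for unary languages and deterministic machines [1].

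Randomization removes the gap over two letters. Freivalds [8] showed that a two-way probabilistic finite automaton (2PFA) recognizes $\{0^n1^n \mid n\ge 0\}$ with bounded error, and there is a rich structure of probabilistic space classes below $\log n$ [10]. Over one letter, however, bounded-error 2PFAs recognize only regular languages, as Kaņeps [14] proved in 1991.

This leaves the range between constant space and $\log\log n$. Can a probabilistic machine recognize a nonregular unary language in space $o(\log\log n)$? The question has remained open (see, e.g., [4]). We use the high-probability measure of space [9, 10, 15], in which a run that exceeds the bound counts as an error. Lower bounds for this measure also apply to worst-case and expected space. Our first result answers the question.

**Theorem 1 (Two-way machines).** *Every unary language recognized with bounded error by a two-way probabilistic Turing machine in space $o(\log\log n)$ is regular. This holds for arbitrary real transition probabilities and without any bound on time.*

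By [1], the threshold is therefore exactly $\log\log n$.

Kaņeps's theorem does not suffice here. Truncating the work tape gives a 2PFA, but that automaton is correct only up to a finite length, and it changes as the length grows. We need to know how soon a $k$-state automaton becomes almost periodic, with a bound that is singly exponential in a power of $k$.

**Theorem 2 (Almost periodicity).** *For every $\gamma>0$ there is $c$ with the following property. Let $\alpha(n)$ be the probability that a 2PFA with $k\ge2$ states, whose nonzero transition probabilities are at least $\gamma$, accepts $1^n$. Then for all $n\ge1$,*
$$|\alpha(n+k!)-\alpha(n)|\le 2^{k^c}\,n^{-1/5}.$$

No bounded-error assumption is made in Theorem 2. The difficulty is that $\alpha(n)$ can depend on ratios of exponentially small probabilities, whose rates of decay may be arbitrarily close to each other.

We also study one-way machines. Kaņeps and Freivalds [15] proved that they need space of order $\log\log n$ for nonregular languages, and Freivalds [9] attained this bound on non-unary inputs. For unary inputs, we know of no earlier sublogarithmic upper bound. Here the error bound turns out to matter.

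**Theorem 3 (One-way machines).**

1. *For every $\varepsilon>1/3$, a one-way machine recognizes a nonregular unary language with error $\varepsilon$ in space $O(\log\log n)$.*
2. *For all $\varepsilon,\delta>0$, a one-way machine recognizes a nonregular unary language with error $\varepsilon$ in space $O((\log n)^\delta)$.*
3. *If $\varepsilon<1/3$, every unary language recognized by a one-way machine with error $\varepsilon$ in space $(\log\log n)^{O(1)}$ is regular.*

In particular, the error of these machines cannot be reduced at a polynomial cost in space.

**Related work.** Dwork and Stockmeyer [5] proved the gap at $\log\log n$ over all alphabets for machines with polynomial expected running time. Reducing a 2PFA to a small Markov chain, and comparing such chains through spanning forests, goes back to their paper and to Greenberg and Weiss [11]. Real-time machines with small space are studied in [21].

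On a unary input, the head position is a counter driven by a finite Markov chain. Treating a counter as an accumulated reward, and analyzing bottom components by their drift, is a technique from the theory of one-counter stochastic models [2]. The martingale in Lemma 7 is the one used in [3]. First-passage matrices are standard for quasi-birth-death processes [16]. Exponential tilting and the Fourier argument in Lemma 11 are classical. Our upper bounds use Morris's approximate counter [18] and Freivalds's random-prime fingerprints [9].

**Open problems.** We do not settle the one-way case $\varepsilon=1/3$. For $\varepsilon<1/3$, a gap remains between items 2 and 3 of Theorem 3. We also do not know whether Theorem 1 extends to machines with both alternating and random states.

**Outline of paper.** Section 2 gives the definitions. Section 3 estimates the probability of crossing the input. Section 4 uses this estimate to prove Theorems 2 and 1, and Section 5 proves Theorem 3. Two auxiliary lemmas are proved in the appendix.

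## 2 Preliminaries

We identify a unary language $L$ with its indicator $\chi:\mathbb N\to\{0,1\}$. Logarithms in space bounds and in Section 5 are binary, and the others are natural.

**Definition 4.** A *probabilistic Turing machine* has a finite control, a work tape, and a read-only input $\vdash 1^n\dashv$ in positions $0,\dots,n+1$. The input head starts at position $0$ and moves by $-1$, $0$ or $1$ in each step. Transitions are chosen according to finitely many fixed distributions. The machine is *one-way* if its input head never moves left. It *recognizes $L$ with error $\varepsilon$ in space $s(n)$* if, for every $n$, with probability at least $1-\varepsilon$ it halts with answer $\chi(n)$ after using at most $s(n)$ work cells. *Bounded error* means $\varepsilon<1/2$. A 2PFA is a machine without a work tape.

A *memory state* consists of the control state, the visited part of the work tape, and the position of the work head. There are $2^{O(S+1)}$ memory states with at most $S$ cells.

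**Fact 5.** (Markov chain tree theorem; see [7, Chapter 6] and [17].) *Let $M$ be a finite Markov chain, and let $Z$ be a set of absorbing states that is reachable from every state. A* forest *is a map $f$ from the states outside $Z$ to states, whose iteration leads every state into $Z$. Its weight is $\prod_{b\notin Z}M(b,f(b))$. The probability of absorption in $z\in Z$ from $b$ is the total weight of the forests leading $b$ to $z$, divided by the total weight of all forests.*

Both lower bounds end with the following observation.

**Lemma 6.** *Suppose that for every sufficiently large $N$ there is $P_N$, with $1\le P_N\le N/4$, such that $\chi(n+P_N)=\chi(n)$ whenever $\sqrt N\le n\le N$. Then $L$ is regular.*

*Proof.* Fix a large $N_0$ and let $p=P_{N_0}$. We show by induction that $\chi(n+p)=\chi(n)$ for all $n\ge\sqrt{N_0}$. For $n\le N_0$ this is assumed. For $n>N_0$, put $n'=n-P_{2n}\ge n/2$. Both $n'$ and $n'+p$ lie in $[\sqrt{2n},2n]$. Hence $\chi(n)=\chi(n')=\chi(n'+p)=\chi(n+p)$, where the middle equality is the induction hypothesis. ∎

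## 3 Crossing probabilities

Fix a 2PFA as in Theorem 2, with state set $Q$, and put $P=k!$. We may assume that $\gamma\le1/2$, that the unique accepting state moves the head left until it reaches $\vdash$ and then stays there, and that all other halting states loop in place.

We write $O^*(x)$ for a number of absolute value at most $2^{k^c}x$, where $c$ depends only on $\gamma$. A number is *large* if it exceeds $2^{k^c}$ for a suitable such $c$. Thus $P=O^*(1)$, and a product of polynomially many (in $k$) factors $O^*(1)$ is again $O^*(1)$. An equation $y'=y\,e^{O^*(x)}$ allows $y=y'=0$.

Let $p(q,d,q')$ be the probability that, in state $q$ on symbol $1$, the automaton moves by $d$ and enters $q'$. These probabilities define the *free walk* on $Q\times\mathbb Z$, whose second coordinate we call the *level*. They also define a *control graph* on $Q$, whose edges carry displacements.

Start the free walk at $(q,1)$ and define:

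- $R_j(q,q')$, the probability that it hits level $0$, first in state $q'$, without having exceeded level $j$;
- $R_j(q,\dagger)$, the probability that it stays in $[1,j]$ forever.

These numbers are nondecreasing in $j$, and we denote their limits by $R_\infty$. Put $j_0=4k^2$ and $\beta=\gamma^{3k^3}$.

**Lemma 7.** *Let $j\ge j_0$, $q\in Q$ and $o\in Q\cup\{\dagger\}$.*

(a) *If $R_\infty(q,o)>0$, then $R_j(q,o)\ge\beta$.*

(b) *$R_\infty(q,o)-R_j(q,o)=O^*(j^{-1/2})$.*

*Consequently, $R_j(q,o)=R_\infty(q,o)\,e^{O^*(j^{-1/2})}$.*

*Proof.* Call a bottom strongly connected component (BSCC) of the control graph *flat* if all its cycles have displacement $0$. Inside a flat BSCC, the walk stays within distance $k-1$ of its entry level. Inside any other BSCC, its range is almost surely unbounded, because it eventually runs around a cycle of nonzero displacement any prescribed number of times in a row. So the outcome $\dagger$ almost surely involves a flat BSCC.

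(a) Let $o\in Q$, and take a shortest path with this outcome. Fix a time at which the path is highest. For each level $h\ge1$ up to that height, record the states at the last visit to $h$ up to this time and at the first visit to $h$ from this time on. If two levels had the same pair, we could replace the outer segment by a translate of the inner one and shorten the path. So the height is at most $k^2$. No configuration repeats, so the length is at most $k^3$.

Let $o=\dagger$. Some path in positive levels ends in a flat BSCC, at a configuration from which level $0$ is unreachable. If this path reaches level $2k$, stop it there and continue to that BSCC in fewer than $k$ steps. Level $0$ is again unreachable from the endpoint. We thus obtain such a path within $[1,3k]$, and may take its length to be at most $3k^2$. Afterwards the walk stays below $4k$.

In both cases the path has probability at least $\beta$.

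(b) The expected time to enter a BSCC is at most $k\gamma^{-k}$. Except with probability $O^*(j^{-1/2})$, the walk therefore enters a BSCC $C$ within $\sqrt j$ steps. If $C$ is flat, the walk then never exceeds $j$. This settles $o=\dagger$.

For $o\in Q$, it remains to bound the probability $w$ that the walk, started in $C$ at a level $y\in[1,1+\sqrt j]$, reaches $j+1$ before $0$ and later reaches $0$. If $C$ has no cycle of negative displacement, then $w=0$. So assume that it has one.

*Tilting.* For $\theta\ge0$, let $\varphi(\theta)$ and $h_\theta$ be the Perron root and a positive right eigenvector of the matrix $\big(\sum_d p(q,d,q')e^{-\theta d}\big)_{q,q'\in C}$. Define transition probabilities
$$p_\theta(q,d,q')=p(q,d,q')\,e^{-\theta d}\,\frac{h_\theta(q')}{\varphi(\theta)\,h_\theta(q)},$$
and let $\mu_\theta$ be their stationary mean displacement. Both $\varphi$ and $\mu_\theta$ are continuous in $\theta$, and $\varphi(0)=1$.

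A simple negative cycle of length $\ell\le k$ gives $\varphi(\theta)^\ell\ge\gamma^ke^\theta$. Hence there is a largest $\theta$ with $\varphi(\theta)\le1$. It satisfies $\varphi(\theta)=1$ and $e^\theta\le\gamma^{-k}$.

For $\theta'>\theta$, the stationary relative entropy of $p_{\theta'}$ with respect to $p$ equals $-\theta'\mu_{\theta'}-\log\varphi(\theta')$. It is nonnegative, so $\mu_{\theta'}<0$. By continuity, $\mu_\theta\le0$.

Along every edge from $q$ to $q'$ we have $h_\theta(q)\ge\gamma^{k+1}h_\theta(q')$. Thus $\max h_\theta/\min h_\theta=O^*(1)$, and the nonzero values of $p_\theta$ are at least $1/O^*(1)$. A path from $(q,y)$ to $(q',0)$ has original probability equal to its tilted probability times $e^{-\theta y}h_\theta(q)/h_\theta(q')$. Therefore
$$w\le O^*(1)\cdot\mathbb P_\theta(\text{reach } j+1\text{ before }0).$$

*The martingale.* Fix a state of $C$. Let $z(q)$ be the tilted expectation of the sum of $d-\mu_\theta$ over the steps from $q$ until that state is hit. The expected hitting times are $O^*(1)$, so $Z=\max|z|=O^*(1)$. The same sum over a return cycle has mean zero. It follows that the quantity "level plus $z(\text{state})$" has conditional increment $\mu_\theta\le0$ in every state.

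Adding $Z$ and stopping at level $0$ gives a nonnegative supermartingale. The tilted probability above is thus at most $(y+2Z)/(j+1)=O^*(j^{-1/2})$. ∎

Let $F_j(q,q')$ be the probability that the free walk from $(q,j)$ reaches level $j+1$ before level $0$, and arrives there in state $q'$. This is $R_j(q,q')$ for the mirror image of the walk. Hence the substochastic matrices $F_j$ increase to a limit $G$. For $j\ge j_0$ they have the same support as $G$, their nonzero entries are at least $\beta$, and entrywise
$$F_j=G\,e^{O^*(j^{-1/2})}.\tag{1}$$
For $j<j_0$, the nonzero entries of $F_j$ are at least $\gamma^{kj_0}$, by taking a path without repeated configurations.

The probabilities of crossing the input, from level $1$ to level $n+1$ without visiting $0$, form the matrix
$$T_n=F_1F_2\cdots F_n .$$

We need the following quantitative form of the Perron–Frobenius theorem, proved in Appendix A.1.

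**Lemma 8.** *Let $B$ be a nonzero irreducible substochastic matrix of order at most $k$, with nonzero entries at least $\beta$ and Perron root $\rho$. Then $\beta\le\rho\le1$, and:*

(a) *$B^\ell(a,b)\le O^*(1)\,\rho^\ell$ for all $\ell$;*

(b) *$B^{\ell+P}(a,b)=\rho^PB^\ell(a,b)\,e^{O^*(1/\ell)}$ for large $\ell$;*

(c) *$B^\ell(a,a)\ge\rho^\ell/O^*(1)$ for large $\ell$ divisible by $P$.*

The next proposition is the main estimate. It compares two lengths without referring to any rate of decay, so we will not need to separate different rates.

**Proposition 9.** *For large $n$ and all $q,q'\in Q$,*
$$T_{n+P}(q,q')=T_n(q,q')^{1+P/n}\;e^{O^*(n^{-1/5})}.$$

*Proof.* Write $t_N=T_N(q,q')$ for $N\in\{n,n+P\}$. A *route* of length $N$ is a sequence $q=a_0,a_1,\dots,a_N=q'$ whose *weight* $\prod_jF_j(a_{j-1},a_j)$ is positive. Then $t_N$ is the total weight of the routes of length $N$. If there is no route of either length, the claim is trivial.

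In this proof, *component* means a strongly connected component of the support graph of $G$. Let $\mathcal C$ consist of the components that contain a cycle and are visited, at a time at least $j_0$, by a route of either length. This set is nonempty. For $C\in\mathcal C$, let $\rho_C$ be the Perron root of $G$ restricted to $C$, and put $\rho=\max_C\rho_C$. Call $C$ *fast* if $\rho_C\ge\rho\exp(-n^{-1/5})$, and *slow* otherwise.

*Step 1: a lower bound.* Take a route that visits a state $a$, at a time at least $j_0$, in a component with Perron root $\rho$. Keep its first $j_0$ steps. Consider the part from time $j_0$ to this visit, and the part after the visit.

If either part has length at least $kP$, two of its states at relative times $0,P,\dots,kP$ coincide, and we delete the steps between them. Repeating this makes both parts shorter than $kP$ and preserves the total length modulo $P$.

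Now insert at $a$ an arbitrary closed walk of the length needed to reach total length $N$. That length is divisible by $P$ and equals $N-O^*(1)$. The retained steps contribute a factor $e^{O^*(1)}$. By Lemma 8(c), by (1), and since $\sum_{j\le N}j^{-1/2}=O(\sqrt n)$, we obtain for both values of $N$
$$t_N\ge\rho^N e^{O^*(\sqrt n)}>0 .$$

*Step 2: an upper bound.* Classify routes by their state at time $j_0$, and by the times and edges at which they later change component. There are fewer than $k$ changes, so there are $e^{O^*(\log n)}$ classes.

Suppose that a class makes $\ell_C$ steps inside $C$ after time $j_0$. By $F_j\le G$ and Lemma 8(a), its weight is at most $O^*(1)\prod_C\rho_C^{\ell_C}$. Moreover, $\sum_C\ell_C\ge N-j_0-k$. Together with Step 1, this gives
$$\log t_N=N\log\rho+O^*(\sqrt n).\tag{2}$$

A class with more than $n^{4/5}$ steps in slow components loses a further factor $\exp(-n^{3/5})$. Since $n$ is large, all such routes together have weight at most $t_N/n$.

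*Step 3: choosing a window.* Let $w=\lceil n^{1/4}\rceil$. Choose at least $n/(8w)$ times $j\ge n/2$, spaced $w+P$ apart, with $j+w+P\le n$. The *window at $j$* is the time interval $[j,j+w]$ for routes of length $n$, and $[j,j+w+P]$ for routes of length $n+P$. It is *good* for a route that stays in one fast component throughout it.

A route with at most $n^{4/5}$ steps in slow components has at most $k+n^{4/5}/w$ windows that are not good. This is a fraction $O^*(n^{-1/5})$ of all windows. By averaging, there is one $j$ such that, for both lengths, the window at $j$ is good for all but a fraction $O^*(n^{-1/5})$ of the weight.

*Step 4: stretching the window.* Let $U$ be row $q$ of $F_1\cdots F_j$. Let $V$ and $V'$ be column $q'$ of $F_{j+w+1}\cdots F_n$ and of $F_{j+w+P+1}\cdots F_{n+P}$, respectively. By (1), replacing each $F_i$ by $G$ inside the window costs a factor $e^{O^*(n^{-1/4})}$. Hence
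$$t_n=e^{O^*(n^{-1/5})}\sum_{C\text{ fast}}\ \sum_{a,b\in C}U(a)\,G^{w}(a,b)\,V(b),$$
$$t_{n+P}=e^{O^*(n^{-1/5})}\sum_{C\text{ fast}}\ \sum_{a,b\in C}U(a)\,G^{w+P}(a,b)\,V'(b).$$

To compare $V'$ with $V$, fix a sequence of edges and replace each $F_i$ by $F_{i+P}$. By monotonicity and telescoping, the logarithm of its weight increases by at most
$$\sum_{e}\sum_{i>j}\log\frac{F_{i+P}(e)}{F_i(e)}\le P\sum_e\log\frac{G(e)}{F_j(e)}=O^*(n^{-1/2}),$$
where $e$ ranges over the support of $G$. So $V'=Ve^{O^*(n^{-1/2})}$.

For $a,b$ in a fast component, Lemma 8(b) gives $G^{w+P}(a,b)=\rho^PG^w(a,b)\,e^{O^*(n^{-1/5})}$. Therefore $t_{n+P}=\rho^Pt_n\,e^{O^*(n^{-1/5})}$. Finally, (2) gives $\rho^P=t_n^{P/n}e^{O^*(n^{-1/2})}$. ∎

## 4 Two-way machines

**Proof of Theorem 2.** We may assume that $n$ is large, since otherwise the bound is trivial after increasing $c$. Call a nonnegative quantity $y$, defined for the lengths $n$ and $n+P$, *steady* if
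$$y(n+P)=y(n)^{1+P/n}\,e^{O^*(n^{-1/5})}.$$

The transition probabilities of the automaton are steady. The entries of $R_n$ are steady by Lemma 7, and those of $T_n$ by Proposition 9. The same holds for their mirror images.

Products of $O^*(1)$ steady quantities are steady, and so are quotients with nonzero denominator. Sums of $r=O^*(1)$ steady quantities are steady too, because for $x=P/n$,
$$r^{-x}\Big(\sum_iy_i\Big)^{1+x}\le\sum_iy_i^{1+x}\le\Big(\sum_iy_i\Big)^{1+x}.$$

Observe the automaton only when its head is on an endmarker. This gives a Markov chain on $Q\times\{\vdash,\dashv\}$, with one further absorbing state $\dagger$ for runs that never return to an endmarker. A transition consists of one step on an endmarker, possibly followed by a passage through the interior. That passage is described by $R_n$, $T_n$ or their mirror images. All transition probabilities are therefore steady. In particular, the chains for $n$ and $n+P$ have the same support.

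Merge all states that cannot reach the accepting state at $\vdash$ into one absorbing state. If the initial state is now absorbing, $\alpha$ takes the same value at both lengths. Otherwise, Fact 5 expresses $\alpha$ as a quotient of two sums. Each sum has at most $(2k+2)^{2k}$ terms, and each term is a product of at most $2k$ transition probabilities. So $\alpha$ is steady.

Since $0\le y-y^{1+x}\le x$ for $y\in[0,1]$, we obtain $|\alpha(n+P)-\alpha(n)|=O^*(n^{-1/5})$. ∎

**Proof of Theorem 1.** Let a machine recognize $L$ with error $\varepsilon<1/2$ in space $s(n)=o(\log\log n)$. Let $\gamma$ be its least nonzero transition probability.

For given $N$, send every run that exceeds $\max_{n\le2N}s(n)$ work cells to a nonaccepting sink. The result is a 2PFA with $k=(\log N)^{o(1)}$ states and nonzero transition probabilities at least $\gamma$. For $n\le2N$, it satisfies $\alpha(n)\ge1-\varepsilon$ if $\chi(n)=1$, and $\alpha(n)\le\varepsilon$ if $\chi(n)=0$.

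Both $P_N=k!$ and $2^{k^c}$ are $N^{o(1)}$. By Theorem 2, for all sufficiently large $N$ and all $n\in[\sqrt N,N]$,
$$|\alpha(n+P_N)-\alpha(n)|\le N^{o(1)-1/10}<1-2\varepsilon .$$
Hence $\chi(n+P_N)=\chi(n)$, and Lemma 6 applies. ∎

## 5 One-way machines

A one-way machine cannot go back to measure its input modulo a newly chosen prime. Our machines instead start a new modular clock from time to time. The starting time of a clock is only known roughly, and the older clocks resolve the remaining ambiguity. Starting a clock uses much space relative to the input read so far, so for each input length we arrange that most runs have not done so recently.

We use Morris's counter. It starts at $0$ and, on each input symbol, increases from $c$ to $c+1$ with probability $2^{-c}$. This needs space $O(\log(c+2))$. Let $c_n$ be its value after $n$ symbols, and let $\theta_c$ be the number of symbols read when it reaches $c$. The time $\theta_c$ is a sum of geometric variables with means $1,2,\dots,2^{c-1}$. Markov's inequality, and a union bound on the last summand, give
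$$\mathbb P(\theta_c>x)\le 2^c/x,\qquad \mathbb P(\theta_c\le x)\le x\,2^{1-c}.$$
Hence, for $n\ge1$ and $g>0$,
$$\mathbb P\big(|c_n-\log n|>g\big)\le2^{2-g}.\tag{3}$$

**Lemma 10.** *Let $\eta>0$, and let $g$ be a sufficiently large integer. Let $E=\{e_1,e_2,\dots\}$ and $u_1,u_2,\dots$ consist of integers with $e_1,u_1\ge2g$, $e_{i+1}\ge4e_i$ and $u_{i+1}\ge2u_i$. Put $u_0=0$. Assume that $e\in E$ is decidable in space $O(\log e)$, and that $u_{i+1}$ is computable from $u_i$ in space $O(\log u_{i+1})$.*

*Then there is a one-way machine, running Morris's counter, with the following properties for every $n\ge1$.*

(a) *With probability at least $1-3\eta$, we have $|c_n-\log n|\le g$ and the machine correctly decides whether $n\in L_E=\{2^e\mid e\in E\}$.*

(b) *If $u_i\le c_n<u_{i+1}$, it uses space $O(u_i+\log u_{i+1})$.*

*Proof.* Put $\tau_0=H_0=0$. For $i\ge1$, put $\tau_i=\theta_{u_i}$ and $H_i=4^{u_i}$. Let $y_i=H_i+u_{i+1}$.

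After $\tau_i$ symbols, the machine draws a uniformly random prime $p_i\le y_i^3$ by rejection sampling. From then on it maintains the number of further symbols modulo $p_i$. It keeps all older clocks running.

At the right endmarker, let $u_i\le c_n<u_{i+1}$. A *candidate* is an $e\in E$ with $|c_n-e|\le e/2$. There is at most one. If there is none, the machine rejects. Otherwise it accepts if and only if
$$\big(2^e-(n-\tau_l)\big)\bmod p_l\ \le\ H_l\qquad\text{for all }l\le i.\tag{4}$$
The space used is $O\big(\sum_{l\le i}\log y_l\big)=O(u_i+\log u_{i+1})$, which proves (b).

For large $g$, with probability at least $1-2\eta$ we have $|c_n-\log n|\le g$ and $\tau_l\le H_l$ for all $l$. This follows from (3) and from $\sum_{l\ge1}2^{-u_l}\le2^{1-u_1}$. Condition on a trajectory of the counter with these properties. The primes are independent of it.

If $n=2^e$ with $e\in E$, then $e$ is the candidate and (4) holds.

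Suppose that $n\notin L_E$ and that $e$ is a candidate. Put $\Delta=2^e-n\ne0$. Since $2^e\le4^{c_n}\le H_{i+1}$ and $n<\tau_{i+1}\le H_{i+1}$, there is $l\le i$ with $H_l<|\Delta|\le H_{l+1}$.

Test $l$ in (4) can succeed only if $p_l$ divides some $\Delta+r$ with $|r|\le H_l$. These integers are nonzero and have absolute value at most $2H_{l+1}$. Together they have at most
$$(2H_l+1)(2u_{l+1}+1)\le(y_l+1)^2$$
prime divisors. There are $\Omega(y_l^3/\log y_l)$ primes up to $y_l^3$, and $y_l\ge2g$. For large $g$, the test succeeds with probability at most $\eta$. ∎

Every language $L_E$ is infinite and has unbounded gaps, so it is nonregular. The empty input can be rejected directly.

**Proof of Theorem 3(1).** Let $u_1\ge32g$ be a power of two, let $u_{i+1}=2^{u_i}$, and let $E=\{u_i/8\mid i\ge1\}$. The machine chooses one of two branches.

- With probability $1/3$, it runs the machine of Lemma 10.
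- With probability $2/3$, it runs only the counter. At the end it answers by a fair coin if there is a candidate, and rejects otherwise.

Call $n$ *critical* if $u_i/32\le\log n\le u_i/4$ for some $i$. All members of $L_E$ are critical. The event $|c_n-\log n|\le g$ has probability at least $1-\eta$. On this event the second branch uses space $O(\log\log n)$, and a candidate exists only if $n$ is critical.

If $n$ is not critical, the second branch alone gives success probability at least $\frac23(1-\eta)$.

If $n$ is critical, then on the same event $c_n<u_i$. The first branch therefore uses space $O(u_{i-1}+\log u_i)=O(\log\log n)$. The second branch is correct with conditional probability at least $1/2$. The success probability is at least
$$\tfrac13(1-3\eta)+\tfrac23\cdot\tfrac12(1-\eta)\ge\tfrac23-2\eta .$$
It suffices to choose $2\eta\le\varepsilon-1/3$. ∎

**Proof of Theorem 3(2).** Choose integers $h\ge\max(2,1/\delta)$ and $r\ge2/\varepsilon$, and put $\eta=\varepsilon/6$. Let $E=\{2g\cdot4^j\mid j\ge0\}$, $v_0=2g$ and $v_{l+1}=v_l^h$. The machine picks $t\in\{0,\dots,r-1\}$ uniformly and runs the machine of Lemma 10 with $u_i=v_{t+(i-1)r}$.

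Suppose that $c_n\le\log n+g$. If $c_n<u_1$, the space used is constant. Otherwise it is $O(u_i)$, where $u_i\le c_n<u_{i+1}$. Choose $l$ with $v_l\le\log n+g<v_{l+1}$. Unless $t\equiv l\pmod r$, we have
$$u_i\le v_{l-1}\le(\log n+g)^{1/h}.$$
So the machine is correct within space $O((\log n)^\delta)$ with probability at least $1-1/r-3\eta\ge1-\varepsilon$. ∎

For the lower bound, consider a Markov chain $(X_t)$ on a countable set. Call a state *$K$-returning* if, started there, the chain returns within $K$ steps with probability at least $1/K$. For such a state $x$, fix $\ell(x)\le K$ such that the first return time equals $\ell(x)$ with probability at least $1/K^2$. The following lemma is proved in Appendix A.2.

**Lemma 11.** *Let $m\ge K\ge2$, and let the initial distribution be arbitrary. Put $w_t=\mathbb P(X_t=x)/m$ for $0\le t<m$, and $w_t=0$ for all other integers $t$.*

(a) *If $x$ is not $K$-returning, then $\sum_tw_t\le4/K$.*

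(b) *If $x$ is $K$-returning, then $\sum_t|w_t-w_{t-\ell(x)}|\le3K/\sqrt m$.*

**Proof of Theorem 3(3).** We may assume that the machine halts only on $\dashv$. On an infinite unary input, let $X_t$ be its memory state when the head first enters position $t+1$. Use an absorbing dummy state if this never happens. Then $(X_t)$ is a time-homogeneous Markov chain. Let $\psi_b(x)$ be the probability that the machine answers $b$ when it meets $\dashv$ in state $x$, with value $0$ at the dummy state.

There are increasing sets $S_n$ of memory states and a constant $C\ge1$ such that, for all sufficiently large $n$, we have $|S_n|\le k(n):=2^{\lceil(\log\log n)^C\rceil}$ and
$$\mathbb E\big[\psi_{\chi(n)}(X_n)\,\mathbf 1\{X_0,\dots,X_n\in S_n\}\big]\ge1-\varepsilon.\tag{5}$$

Fix an integer $D\ge2$ with $8/D<1-3\varepsilon$. For sufficiently large $N$, put
$$k=k(N),\quad m=k^{10},\quad k'=k(m),\quad m'=\lfloor\sqrt N/2\rfloor,\quad K=Dk,\quad K'=Dk',\quad P=K\cdot K'!\,.$$
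Then $k'\le k=N^{o(1)}$ and $k'=(\log N)^{o(1)}$, so $m$ and $P$ are $N^{o(1)}$.

Let $A'$ be the set of $K'$-returning states in $S_m$, and let $A$ be the set of $K$-returning states in $S_N$. Fix $n\in[\sqrt N,N]$ and put $\psi=\psi_{\chi(n)}$. Choose independent uniform integers $t_1\in[0,m)$ and $t_2\in[0,m')$. For $x\in A'$, $y\in A$ and $\nu\ge m+m'$, define
$$\Phi_{xy}(\nu)=\mathbb E\big[\psi(X_\nu)\,\mathbf 1\{X_{t_1}=x,\ X_{t_1+t_2}=y\}\big],\qquad \Phi=\sum_{x,y}\Phi_{xy}.$$

By (5) at length $m$, we have $X_{t_1}\in S_m$ with probability at least $1-\varepsilon$. By Lemma 11(a), each of the events $X_{t_1}\in S_m\setminus A'$ and $X_{t_1+t_2}\in S_N\setminus A$ has probability at most $4/D$. Applying (5) at length $n$ therefore gives
$$\Phi(n)\ge1-2\varepsilon-8/D.\tag{6}$$

By the Markov property, $\Phi_{xy}$ is the convolution of three sequences:
$$\frac{\mathbb P(X_t=x)}{m}\,\mathbf 1_{[0,m)}(t),\qquad\frac{\mathbb P_x(X_t=y)}{m'}\,\mathbf 1_{[0,m')}(t),\qquad \mathbb E_y\psi(X_t).$$
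The first two have sum at most $1$, and the third is bounded by $1$. By Lemma 11(b), increasing $\nu$ by $\ell(x)$ changes $\Phi_{xy}(\nu)$ by at most $3K'/\sqrt m$. Increasing $\nu$ by $\ell(y)$ changes it by at most $3K/\sqrt{m'}$.

Since $\ell(x)$ divides $P$, we can choose $0\le i<\ell(y)$ with $i\equiv P/\ell(x)\pmod{\ell(y)}$. Then $i\,\ell(x)\le KK'\le P$. Hence $P=i\,\ell(x)+j\,\ell(y)$ for an integer $j\in[0,P]$. Summing over at most $k^2$ pairs,
$$|\Phi(n+P)-\Phi(n)|\le k^2\Big(\frac{3KK'}{\sqrt m}+\frac{3KP}{\sqrt{m'}}\Big)\le\frac{3D^2}{k}+N^{o(1)-1/4}=o(1),$$
uniformly in $n$.

By (6) and the choice of $D$, we get $\mathbb E\,\psi(X_{n+P})\ge\Phi(n+P)>\varepsilon$ for all sufficiently large $N$. So the machine gives the answer $\chi(n)$ on $1^{n+P}$ with probability greater than $\varepsilon$. This forces $\chi(n+P)=\chi(n)$, and Lemma 6 completes the proof. ∎

## A Appendix

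### A.1 Proof of Lemma 8

The row sums of $B$ lie in $[\beta,1]$, and hence so does $\rho$. Let $Bh=\rho h$ with $h>0$. Along each edge we have $h(a)\ge\beta h(b)$, so $\max h/\min h\le\beta^{-k}$. The matrix
$$\tilde B(a,b)=\frac{B(a,b)\,h(b)}{\rho\,h(a)}$$
is stochastic, and its nonzero entries are at least $\beta^{k+1}$. Moreover,
$$B^\ell(a,b)=\rho^\ell\,\frac{h(a)}{h(b)}\,\tilde B^\ell(a,b),$$
which proves (a).

The period $d\le k$ of $\tilde B$ divides $P$. On each cyclic class, $\tilde B^d$ is primitive. By Wielandt's bound, the $k^2$-th power of a primitive matrix of order at most $k$ is positive (see [19]). Thus all entries of $\tilde B^{dk^2}$ within a class are at least $\sigma=\beta^{(k+1)k^3}=1/O^*(1)$.

Let $\pi$ be the stationary distribution of $\tilde B^d$ on the class of $b$. Then $\pi(b)\ge\sigma$. If $\ell$ steps do not lead from the class of $a$ to the class of $b$, then $\tilde B^\ell(a,b)=\tilde B^{\ell+P}(a,b)=0$. Otherwise, each block of $dk^2$ steps contracts total variation distance by a factor of at most $1-\sigma$, so
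$$|\tilde B^\ell(a,b)-\pi(b)|\le(1-\sigma)^{\lfloor\ell/k^3\rfloor}.$$
For large $\ell$, this gives $\tilde B^\ell(a,b)=\pi(b)\,e^{O^*(1/\ell)}$, and the same holds for $\ell+P$. Items (b) and (c) follow. ∎

### A.2 Proof of Lemma 11

(a) Within any $K$ consecutive times, each visit to $x$ is followed by another with probability less than $1/2$. The expected number of visits in such a block is thus at most $2$. The interval $[0,m)$ is covered by at most $2m/K$ blocks, which gives the bound.

(b) Put $\ell=\ell(x)$ and $u_t=\mathbb P(X_t=x)$, with $u_t=0$ for $t<0$. Let $f(z)$ be the generating function of the first return time to $x$, and let $h(z)$ be that of the first hitting time. Both distributions may be defective. The renewal equation [6, Chapter XIII] gives
$$\sum_tu_tz^t=\frac{h(z)}{1-f(z)}.$$

For $|z|<1$ we have $|h(z)|\le1$ and
$$\operatorname{Re}(1-f(z))\ge K^{-2}(1-\operatorname{Re}z^\ell)\ge\frac{|1-z^\ell|^2}{2K^2}.$$
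Hence
$$\Big|\frac{(1-z^\ell)\,h(z)}{1-f(z)}\Big|^2\le2K^2\operatorname{Re}\frac1{1-f(z)}.$$

Average over the circle $|z|=r<1$. Since $f(0)=0$, the right side has mean $2K^2$. Parseval's identity, followed by $r\uparrow1$, yields $\sum_t(u_t-u_{t-\ell})^2\le2K^2$. By the Cauchy–Schwarz inequality,
$$m\sum_t|w_t-w_{t-\ell}|\le\sum_{t<m}|u_t-u_{t-\ell}|+\ell\le K\sqrt{2m}+K\le3K\sqrt m .\qquad∎$$
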